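# Clique-saturated graphs of asymptotically minimum maximum degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D_k(n)$ be the smallest maximum degree of a $K_k$-saturated graph on $n$ vertices. We prove that $D_k(n)=(1+o(1))\sqrt{(k-2)n}$ whenever $3\le k=o(n)$. In particular, for every large $n$ there is an $n$-vertex triangle-free graph of diameter two with maximum degree $(1+o(1))\sqrt n$. This matches the Moore bound asymptotically and improves the constant $2/\sqrt3$ obtained by Füredi and Seress in 1994. The construction is explicit. For each fixed $k$ it can be made regular for infinitely many $n$.

## 1. Introduction

A graph is *$K_k$-saturated* if it contains no $K_k$ but adding any missing edge creates one. Throughout, $t=k-2\ge1$. Thus a $K_{t+2}$-free graph is saturated exactly when every two distinct non-adjacent vertices have a $K_t$ in their common neighbourhood. On at least three vertices, the $K_3$-saturated graphs are the triangle-free graphs of diameter two.

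The study of saturated graphs with restricted degrees goes back to Hajnal [10]. A basic question is how small the maximum degree can be. For $n\ge k\ge3$, let $D_k(n)$ be the minimum of $\Delta(G)$ over all $K_k$-saturated graphs $G$ on $n$ vertices.

### Previous results

Counting paths of length two gives $D_k(n)\ge(1-o(1))\sqrt{(k-2)n}$.

The case $k=3$ is a problem of Erdős and Pach [4, Problem 133]. Hanson and Seyffarth [11] proved $D_3(n)=O(\sqrt n)$ using Cayley graphs of symmetric complete sum-free sets. Haviv and Levy [12] extended their construction to all large cyclic groups. Abelian Cayley graphs cannot give a constant below $\sqrt2$. The best previous bound is due to Füredi and Seress [7]:
$$D_3(n)\le\Big(\frac2{\sqrt3}+o(1)\Big)\sqrt n .$$
Alon has suggested that the truth is $D_3(n)\sim\sqrt n$; see [1] and [4, Problem 133].

For fixed $k$ and large $n$, Alon, Erdős, Holzman and Krivelevich [2] proved $D_k(n)\le 2k\sqrt n$. This differs from the lower bound by a factor of order $\sqrt k$. To our knowledge, the asymptotic value of $D_k(n)$ was not known for any $k\ge3$.

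### New results

We determine the asymptotic value for every $k$, and we allow $k$ to grow with $n$.

**Theorem 1.** *There is an absolute constant $C$ such that, for all $n\ge k\ge3$,*
$$\sqrt{(k-2)(n-1)}\ \le\ D_k(n)\ \le\ \Big(1+C\,(k/n)^{1/30}\Big)\sqrt{(k-2)n}.$$
*In particular, $D_3(n)=(1+o(1))\sqrt n$.*

The new part is the upper bound. We have not optimised the exponent $1/30$.

The method also produces regular graphs. Let $\mathrm{rsat}(n,K_k)$ be the least number of edges in a regular $K_k$-saturated graph on $n$ vertices, or $\infty$ if there is none. Gerbner, Patkós, Tuza and Vizer [9] proved that it is $o(n^2)$ along an infinite sequence of $n$. For $k=3$, the constructions in [11, 12] give $O(n^{3/2})$. We obtain the sharp exponent and constant for every $k$.

**Theorem 2.** *For every fixed $k\ge3$, there is an infinite sequence of regular $K_k$-saturated graphs whose orders $n$ and degrees $d$ satisfy $d=(1+o(1))\sqrt{(k-2)n}$. Consequently,*
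$$\liminf_{n\to\infty}\frac{\mathrm{rsat}(n,K_k)}{n^{3/2}}=\frac{\sqrt{k-2}}2 .$$

### Method

Our construction resembles one in [9], where each vertex of a slightly modified polarity graph is blown up into a $K_t$. The resulting graph has degree $(1+o(1))\sqrt{tn}$, and every added edge creates a new $K_{t+2}$. However, it already contains many copies of $K_{3t}$, so it is not $K_{t+2}$-free.

We also blow up a polarity graph, but we replace each vertex by a plane over a finite ring or vector space, and we join lines to lines. Lines of different directions meet, so paths of length two lift with no loss in the ratio $\Delta^2/n$. At each corner of a triangle we give the two edges the *same* direction, and a translation then destroys the triangle. The pairs that lose their common neighbour are repaired by a sparse Cayley graph inside each plane. This settles $k=3$ (Sections 3 and 4). A second blow-up of the same kind turns each common neighbour into a $K_t$ without creating a $K_{t+2}$ (Section 5).

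Besides Bertrand's postulate, we use two published results.

* **Baker–Harman–Pintz [3].** For all sufficiently large $y$, the interval $[y-y^{0.525},y]$ contains a prime.
* **Haviv–Levy [12, Theorem 1.5].** For all sufficiently large $N$, the group $\mathbb Z_N$ has a symmetric complete sum-free subset of size $O(\sqrt N)$. Its Cayley graph is a regular triangle-free graph of diameter two, with $N$ vertices and degree $O(\sqrt N)$. This is needed only for Theorem 2.

We write $[r]=\{1,\dots,r\}$, and $|G|$ for the number of vertices of $G$.

## 2. The lower bound

We include the standard count. Let $G$ be $K_{t+2}$-saturated on $n\ge t+2$ vertices, with maximum degree $\Delta$. Since $G$ has a non-edge, $\Delta\ge t$.

Fix a vertex $v$, and let $W$ be the set of vertices that lie in a $K_t$ inside $N(v)$. Each vertex of $W$ has at least $t$ neighbours in $N(v)\cup\{v\}$. Each vertex outside $N(v)\cup\{v\}$ has at least $t$ neighbours in $W$. Hence
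$$t\,(n-1-\deg v)\le(\Delta-t)\deg v .$$
It follows that $t(n-1)\le\Delta\deg v\le\Delta^2$.

## 3. A sum-free set avoiding prescribed directions

Let $p\ge11$ be prime, and let $V=\mathbb F_p^4$ have standard basis $e_1,\dots,e_4$. The *weight* of a vector is its number of non-zero coordinates. Put
$$\Lambda=\{\pm e_1,\dots,\pm e_4\},\qquad \Sigma=\Lambda+\Lambda .$$
The elements of $\Sigma$ are $0$, the vectors $\pm2e_i$, and the vectors $\pm e_i\pm e_j$ with $i\ne j$. In particular, $\Lambda\cap\Sigma=\emptyset$.

For $\theta\in\mathbb F_p$, define $\ell_\theta:V^2\to V$ by $\ell_\theta(a,b)=b-\theta a$. If $\theta\neq\theta'$, then $(\ell_\theta,\ell_{\theta'}):V^2\to V^2$ is a bijection.

Call $\theta$ *admissible* if $\theta\notin\{0,\pm1,\pm2,\pm2^{-1}\}$. For a set $\Theta$ of admissible elements, let $S(\Theta)$ consist of all $(a,b)\in V^2$ such that

* at least one of $a,b$ lies in $\Lambda$;
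* neither $a$ nor $b$ lies in $\Sigma$;
* $b\ne\theta a$ for every $\theta\in\Theta$.

Sets with a similar "rows and columns" shape occur in the theory of covering codes [8]. The feature we need in addition is part (c) below.

The *type* of $(a,b)\in S(\Theta)$ is obtained by replacing any entry outside $\Lambda$ by the symbol $*$. There are at most $9^2-1=80$ types.

**Lemma 3.** *The set $S=S(\Theta)$ has the following properties.*

(a) *$S=-S$, $0\notin S$, and no three elements of $S$, distinct or not, sum to $0$.*

(b) *$|S|\le16p^4$, and $|S|$ depends only on $p$ and $|\Theta|$.*

(c) *$\ell_\theta(S)=V\setminus\{0\}$ for every $\theta\in\Theta$.*

(d) *If $\alpha,\beta\notin\Lambda$ and $(\alpha,\beta)\ne(0,0)$, then $(\alpha,\beta)=g-h$ for some $g,h\in S$ of different types.*

(e) *If $\alpha\in\Lambda$ or $\beta\in\Lambda$, and $(\alpha,\beta)\notin S$, then $(\alpha,\beta)\in S+S$ or $\ell_\theta(\alpha,\beta)=0$ for some $\theta\in\Theta$.*

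*Proof.* We repeatedly use the following consequence of the definition:
$$\lambda\in\Lambda,\quad b\notin\Sigma\cup\mathbb F_p\lambda\quad\Longrightarrow\quad(\lambda,b),\,(b,\lambda)\in S.\tag{1}$$
The condition on $b$ holds whenever $b$ has weight at least $3$.

Call an index $i\in[4]$ *good* for $\alpha\in V$ if $\alpha$ has weight $4$ or $\alpha_i=0$. Every vector has a good index, and every index is good for $0$.

(a) The first two assertions are immediate. Among any three elements of $S$, two have an entry from $\Lambda$ in the same position. If the three sum to $0$, the third has an entry from $\Sigma$ in that position, which is impossible.

(b) We have $|S|\le2|\Lambda||V|=16p^4$. For admissible $\theta$, the elements of $S(\emptyset)$ with $b=\theta a$ are exactly the $16$ distinct pairs $(\lambda,\theta\lambda)$ and $(\theta^{-1}\lambda,\lambda)$ with $\lambda\in\Lambda$. Different values of $\theta$ give disjoint sets of pairs. Thus $|S|=|S(\emptyset)|-16|\Theta|$.

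(c) By definition, $0\notin\ell_\theta(S)$. Let $\delta\ne0$, choose $i$ good for $\delta$, and put $b=\delta+\theta e_i$. The vector $\delta$ has a non-zero coordinate other than the $i$th, so $b\notin\mathbb F_pe_i$. Either $b$ has weight at least $3$, or $b_i=\theta\notin\{0,\pm1,\pm2\}$. In both cases $b\notin\Sigma$. By (1), $(e_i,b)\in S$, and $\ell_\theta(e_i,b)=\delta$.

(d) Choose $i$ good for $\alpha$ and $j$ good for $\beta$, taking $i\ne j$ if $\alpha=0$ or $\beta=0$. We claim that
$$\alpha-e_i\notin\Sigma\cup\mathbb F_pe_j .$$
This is clear if $\alpha$ has weight $4$. Otherwise $\alpha_i=0$, so the $i$th coordinate of $\alpha-e_i$ is $-1$. If $\alpha-e_i$ were a sum of two elements of $\Lambda$, one of them would be $-e_i$, giving $\alpha\in\Lambda$. If $\alpha-e_i\in\mathbb F_pe_j$, then $j=i$ and $\alpha=0$, contrary to our choice. This proves the claim. Symmetrically, $\beta-e_j\notin\Sigma\cup\mathbb F_pe_i$.

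By (1) and (a), both
$$g=(\alpha-e_i,\ e_j)\qquad\text{and}\qquad h=(-e_i,\ e_j-\beta)$$
lie in $S$, and $g-h=(\alpha,\beta)$. If they had the same type, then $\alpha-e_i=-e_i$ and $e_j-\beta=e_j$, so $(\alpha,\beta)=(0,0)$.

(e) Suppose that $\ell_\theta(\alpha,\beta)\ne0$ for all $\theta\in\Theta$. Since $(\alpha,\beta)\notin S$, one entry lies in $\Lambda$ and the other in $\Sigma$. Suppose $\alpha\in\Lambda$ and $\beta=\lambda+\lambda'$ with $\lambda,\lambda'\in\Lambda$; the other case is symmetric. Let $a=(1,1,1,1)$. Both $a$ and $\alpha-a$ have weight at least $3$, so (1) gives
$$(\alpha,\beta)=(a,\lambda)+(\alpha-a,\lambda')\in S+S.\qquad\square$$

## 4. The first blow-up: removing triangles

The second blow-up needs slightly more than diameter two.

**Definition.** A *separating $r$-labelling* of a graph $G$ is a family of surjections $c_v:N(v)\to[r]$, one for each vertex $v$, such that any two distinct non-adjacent vertices $u,w$ have a common neighbour $v$ with $c_v(u)\ne c_v(w)$.

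A triangle-free graph with a separating labelling is $K_3$-saturated.

**Proposition 4.** *Let $B$ be a graph of diameter at most two and maximum degree $d\ge1$ in which every edge lies in at most one triangle. Let $p\ge d+7$ be prime, and put $r=9(d+80)$. Then there is a triangle-free graph $G$ with a separating $r$-labelling such that*
$$|G|=|B|\,p^8,\qquad\Delta(G)\le(d+16)p^4 .$$
*If $B$ is regular and all its vertices lie in the same number of triangles, then $G$ is regular.*

*Proof.* For each vertex $v$ of $B$, the components of $B[N(v)]$ are single vertices and single edges. There are at least $p-7\ge d$ admissible elements of $\mathbb F_p$, so we can assign distinct admissible elements to these components. Let $\theta_v(u)$ be the element assigned to the component containing $u$. For distinct $u,w\in N(v)$,
$$\theta_v(u)=\theta_v(w)\iff uw\in E(B).\tag{2}$$
Put $\Theta_v=\{\theta_v(u):u\in N(v)\}$ and $S_v=S(\Theta_v)$. Fix a linear order on $V(B)$.

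**Construction.** The vertex set of $G$ is the union of the *fibres* $X_v=\{v\}\times V^2$ for $v\in V(B)$. There are two kinds of edges.

* Inside a fibre, $(v,z)$ and $(v,z')$ are adjacent if $z'-z\in S_v$.
* For $uv\in E(B)$ with $u<v$, the vertices $(u,z)$ and $(v,z')$ are adjacent if
$$\ell_{\theta_v(u)}(z')-\ell_{\theta_u(v)}(z)=e_1.\tag{3}$$

If $uv\in E(B)$, the neighbours in $X_v$ of a vertex of $X_u$ form a level set of $\ell_{\theta_v(u)}$, which has size $p^4$. Hence every vertex of $X_v$ has degree
$$p^4\deg_B(v)+|S_v|\le(d+16)p^4.$$
Also, $|\Theta_v|$ equals $\deg_B(v)$ minus the number of triangles at $v$. The assertion about regularity therefore follows from Lemma 3(b).

**$G$ is triangle-free.** No fibre contains a triangle, by Lemma 3(a).

If $(v,z)$ and $(v,z')$ have a common neighbour in another fibre $X_u$, then $\ell_{\theta_v(u)}(z'-z)=0$. Thus $z'-z\notin S_v$, and no triangle meets exactly two fibres.

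Suppose finally that $(u,z_u),(v,z_v),(w,z_w)$ form a triangle, with $u<v<w$. Then $uvw$ is a triangle of $B$. By (2), its two edges at $u$ use the same map $\ell_\theta$. Let $\gamma_u$ be the value of this map at $z_u$, and define $\gamma_v,\gamma_w$ in the same way. Equation (3) gives
$$\gamma_v-\gamma_u=\gamma_w-\gamma_v=\gamma_w-\gamma_u=e_1.$$
This implies $2e_1=e_1$, a contradiction.

**The labelling.** Let $\kappa$ be a proper $3$-colouring of the cycle on $\mathbb F_p$ in which consecutive residues are adjacent. For $(a,b)\in V^2$, put
$$\chi(a,b)=\big(\kappa(a_1+\dots+a_4),\ \kappa(b_1+\dots+b_4)\big).$$
Then $\chi(z)\ne\chi(z')$ whenever one of the two entries of $z'-z$ lies in $\Lambda$.

At a vertex $(v,z)$, give each neighbour $(u,z')$ a label with two components. The first is $u$ if $u\ne v$, and is the type of $z'-z$ if $u=v$. The second is $\chi(z')$. At most $9(d+80)=r$ labels occur at each vertex.

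Let $x=(u,z)$ and $y=(w,z')$ be distinct and non-adjacent. We find a common neighbour at which they have different labels.

*Case 1: $u\ne w$ and $uw\notin E(B)$.* Let $v$ be a common neighbour of $u,w$ in $B$. By (2), $\theta_v(u)\ne\theta_v(w)$. Hence the level sets $N(x)\cap X_v$ and $N(y)\cap X_v$ meet. At their common vertex, the labels of $x$ and $y$ have first components $u$ and $w$.

*Case 2: $uw\in E(B)$.* Put $\theta=\theta_w(u)$. The set $N(x)\cap X_w$ is given by an equation $\ell_\theta=\gamma$, and $\ell_\theta(z')\ne\gamma$. By Lemma 3(c), some $g\in S_w$ satisfies $\ell_\theta(g)=\gamma-\ell_\theta(z')$. Then $(w,z'+g)$ is a common neighbour. There the label of $x$ begins with $u$, while the label of $y$ begins with a type.

*Case 3: $u=w$, and neither entry of $z'-z$ lies in $\Lambda$.* By Lemma 3(d), $z'-z=g-h$ with $g,h\in S_u$ of different types. Then $(u,z-h)=(u,z'-g)$ is a common neighbour. There the labels of $x$ and $y$ begin with the types of $h$ and $g$.

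*Case 4: $u=w$, and some entry of $z'-z$ lies in $\Lambda$.* Since $\chi(z)\ne\chi(z')$, any common neighbour will do. If $z'-z\in S_u+S_u$, there is one in $X_u$. Otherwise, Lemma 3(e) gives a neighbour $v$ of $u$ with $\ell_{\theta_u(v)}(z)=\ell_{\theta_u(v)}(z')$. Then $x$ and $y$ have the same non-empty neighbourhood in $X_v$.

Finally, every vertex of $G$ has degree at least $p^4\ge9(p+73)\ge r$. We can therefore split label classes until there are exactly $r$ non-empty classes at each vertex. Splitting preserves the separation property. $\square$

**The polarity graph.** For a prime $q$, the polarity graph $B_q$ (see [6]) has the one-dimensional subspaces of $\mathbb F_q^3$ as its vertices. Two distinct vertices are adjacent if they are orthogonal under the standard bilinear form. It has $q^2+q+1$ vertices and maximum degree $q+1$.

For distinct vertices $u,w$, exactly one vertex is orthogonal to both. If $u,w$ are non-adjacent, that vertex differs from both of them. Thus $B_q$ has diameter two, and every edge lies in at most one triangle.

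For each prime $p\ge q+8$, Proposition 4 now gives a triangle-free graph $G$ with a separating $9(q+81)$-labelling such that
$$|G|=(q^2+q+1)p^8,\qquad\Delta(G)\le(q+17)p^4\le\Big(1+\frac{17}q\Big)\sqrt{|G|}.\tag{4}$$
These triangle-free graphs of diameter two already attain the Moore bound asymptotically.

## 5. The second blow-up: from triangles to cliques

The next lemma supplies translations that prevent large cliques between two fibres.

**Lemma 5.** *For all integers $t\ge1$ and $s\ge8$, there is a symmetric function $f:[t]^2\to\mathbb Z_s$ with the following property. For all $i\ne i'$ and $c\in\mathbb Z_s$, at most $\lceil t/2\rceil$ indices $j$ satisfy $f(i,j)-f(i',j)=c$.*

*Proof.* Choose a prime $P$ with $t<P\le2t$, and let $f(i,j)=\lfloor sij/P\rfloor\bmod s$. Represent $c$ by an integer.

If $f(i,j)-f(i',j)=c$, then $s(i-i')j/P$ is at distance less than $1$ from $c+s\mathbb Z$. Hence $(i-i')j$ is congruent modulo $P$ to an integer in the open interval
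$$\big(P(c-1)/s,\ P(c+1)/s\big).$$
This interval has length $2P/s\le t/2$, so it contains at most $\lceil t/2\rceil$ integers. The map $j\mapsto(i-i')j\bmod P$ is injective on $[t]$, and the lemma follows. $\square$

**Proposition 6.** *Let $G$ be a triangle-free graph with a separating $r$-labelling, where $r\ge4$. Let $s\ge2r$ be prime. Let $M$ be a product of one or more finite fields, each with at least $r$ elements. For $t\ge1$, put*
$$m=|M|,\qquad\rho=sm,\qquad n_0=t\rho^2|G|.$$

(i) *For every integer $n$ with $n_0\le n\le2n_0$, there is a $K_{t+2}$-saturated graph on $n$ vertices with maximum degree at most*
$$\Big(\frac n{n_0}+\frac1m\Big)t\rho\,\Delta(G)+2t\rho^2 .$$

(ii) *If $G$ is regular and $t+1$ divides $m$, there is a regular $K_{t+2}$-saturated graph on $n_0$ vertices with degree at most $t\rho\,\Delta(G)+t\rho^2$.*

*Proof.* Let $(c_v)$ be the labelling, and take $f$ from Lemma 5. Let $R$ be the ring $\mathbb Z_s\times M$, which has order $\rho$. Write $\bar a$ for the $M$-component of $a\in R$.

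The ring $R$ is a product of fields of order at least $r$. We can therefore choose $\tau_1,\dots,\tau_r\in R$ whose pairwise differences are units. For $\nu\in[r]$, define $\phi_\nu:R^2\to R$ by
$$\phi_\nu(a,b)=b-\tau_\nu a .$$
Fix a map $\psi:M\to\mathbb Z_{t+1}$ whose image contains $0$ and $1$. If $t+1$ divides $m$, choose $\psi$ to take all values equally often.

**Construction.** We define a graph $H$ on $V(G)\times[t]\times R^2$, a set of size $n_0$. We use the following terms.

* The *fibre* $Y_v$ is $\{v\}\times[t]\times R^2$. Its $i$th *layer* is $\{v\}\times\{i\}\times R^2$.
* A *line of direction $\nu$* is a level set of $\phi_\nu$ within a single layer. Two vertices are *collinear* if some line contains both. In particular, vertices in different layers are never collinear.
* The *colour* of $(v,i,(a,b))$ is $i+\psi(\bar a)\in\mathbb Z_{t+1}$.

A line has exactly one vertex for each value of $a\in R$. Two lines of different directions in the same layer meet in exactly one vertex.

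The edges of $H$ are as follows.

* Two vertices of the same fibre are adjacent if they have different colours and are not collinear.
* For $uv\in E(G)$, the vertices $(u,i,z)$ and $(v,j,z')$ are adjacent if
$$\phi_{c_u(v)}(z)+\phi_{c_v(u)}(z')=(f(i,j),0).\tag{5}$$

Condition (5) is symmetric in the two vertices because $f$ is symmetric.

A *block of direction $\nu$* in a fibre is a union of $t$ lines, namely the line $\phi_\nu=\gamma_j$ in layer $j$ for each $j\in[t]$, where $\bar\gamma_1=\dots=\bar\gamma_t$. By (5), if $x\in Y_u$ and $uv\in E(G)$, then $N(x)\cap Y_v$ is a block of direction $c_v(u)$.

**Claim A.** *Two blocks of different directions in the same fibre intersect in a $K_t$. In particular, every block contains a $K_t$.*

Let the blocks be given by $\phi_\nu=\gamma_j$ and $\phi_\mu=\gamma'_j$. In layer $j$ they meet in one vertex, whose coordinate $a$ equals
$$a_j=(\tau_\mu-\tau_\nu)^{-1}(\gamma_j-\gamma'_j).$$
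The component $\bar a_j$ does not depend on $j$, so these $t$ vertices have distinct colours. They lie in distinct layers and hence form a clique.

**Claim B.** *Let $L$ be a block in $Y_v$. Let $y,y'\in Y_v\setminus L$ have the same colour, where $y=y'$ is allowed. Then $L\cap N(y)\cap N(y')$ contains a $K_t$.*

Represent the colours by $1,\dots,t+1$, and let $c$ be the colour of $y$ and $y'$. For $j\in[t]$, put $\varepsilon_j=0$ if $j<c$, and $\varepsilon_j=1$ otherwise. The numbers $j+\varepsilon_j$ are exactly the $t$ colours other than $c$.

Let $L_j$ be the line of $L$ in layer $j$. It has at least $s$ vertices with $\psi(\bar a)=\varepsilon_j$. Each of $y,y'$ lies outside $L_j$, so each is collinear with at most $r-1$ vertices of $L_j$. Since $s>2(r-1)$, we can choose a vertex of $L_j$ of colour $j+\varepsilon_j$ that is collinear with neither. The $t$ chosen vertices form the required clique.

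**$H$ is $K_{t+2}$-free.** Since $G$ is triangle-free, a clique meets at most two fibres. A clique inside one fibre has distinct colours, so it has at most $t+1$ vertices.

Consider a clique $A\cup A'$ with $\emptyset\ne A\subseteq Y_u$ and $\emptyset\ne A'\subseteq Y_v$, where $u\ne v$. Each of $A,A'$ lies in a block, and lines are independent sets. Thus each has at most one vertex in each layer, and so at most $t$ vertices. If either is a singleton, the clique has at most $t+1$ vertices.

Otherwise, take $(u,i,z),(u,i',z')\in A$ with $i\ne i'$. If $A'$ has a vertex in layer $j$, subtracting the two instances of (5) gives
$$\big(f(i,j)-f(i',j),\,0\big)=\phi_{c_u(v)}(z)-\phi_{c_u(v)}(z').$$
The right side does not depend on $j$. Lemma 5 gives $|A'|\le\lceil t/2\rceil$, and symmetrically $|A|\le\lceil t/2\rceil$. Again the clique has at most $t+1$ vertices.

**$H$ is saturated.** Let $x\in Y_u$ and $y\in Y_w$ be distinct and non-adjacent. We find a $K_t$ in their common neighbourhood.

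1. Suppose $u\ne w$ and $uw\notin E(G)$. Choose a common neighbour $v$ with $c_v(u)\ne c_v(w)$. Apply Claim A to the blocks $N(x)\cap Y_v$ and $N(y)\cap Y_v$.
2. Suppose $uw\in E(G)$. Apply Claim B to the block $N(x)\cap Y_w$, with $y'=y$.
3. Suppose $u=w$, and $x,y$ lie on a line of direction $\nu$. Since $c_u$ is surjective, some neighbour $v$ of $u$ has $c_u(v)=\nu$. By (5), $x$ and $y$ are joined to the same block of $Y_v$. This block contains a $K_t$ by Claim A.
4. Suppose $u=w$, and $x,y$ are not collinear. Then they have the same colour. The $\rho\ge3$ blocks of direction $1$ with $\gamma_1=\dots=\gamma_t$ partition $Y_u$. One of them contains neither $x$ nor $y$, and Claim B applies to it.

**Degrees.** The neighbours of a vertex of $Y_v$ outside its fibre form $t\deg_G(v)$ disjoint lines, each of size $\rho$. The vertex has fewer than $t\rho^2$ neighbours inside its fibre.

If $\psi$ takes all values equally often, then every line has exactly $\rho/(t+1)$ vertices of each colour. The $r$ lines through a vertex meet only in that vertex. Hence every vertex has exactly $\frac t{t+1}(t\rho^2-r\rho)$ neighbours in its own fibre. This proves (ii).

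**Adjusting the order.** For (i), choose $M'\subseteq M$ of size $\lceil(n/n_0-1)m\rceil$. The number of vertices with $\bar a\in M'$ is $n_0|M'|/m\ge n-n_0$. Choose $n-n_0$ of them and replace each by two non-adjacent copies, with copies of adjacent vertices remaining adjacent.

The new graph has $n$ vertices and is $K_{t+2}$-free. Every vertex of $H$ is joined to a block, so two copies of the same vertex have a $K_t$ in their common neighbourhood. All other non-adjacent pairs inherit this property from $H$. Thus the new graph is saturated.

Each line grows to size at most
$$\rho+s|M'|\le\rho\Big(\frac n{n_0}+\frac1m\Big),$$
and each fibre grows to size at most $2t\rho^2$. This gives the bound in (i). $\square$

The conditions on $s$ and $m$ in part (i) do not involve $t$. This is what makes Theorem 1 uniform in $k$.

## 6. Proof of Theorem 1

The lower bound was proved in Section 2. For the upper bound, put $x=(n/t)^{1/14}$. All implied constants in this section are absolute.

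We may assume that $x$ exceeds a large absolute constant. Indeed, if $n/t$ is bounded, the trivial estimate $D_k(n)\le n$ suffices once $C$ is large enough.

Let $\eta>0$ be a small absolute constant, to be fixed shortly. By Bertrand's postulate, choose primes $q,p,s$ with
$$\eta x\le q\le2\eta x,\qquad q+8\le p\le2(q+8),\qquad 2r\le s\le4r,$$
where $r=9(q+81)$. Let $G$ be the graph in (4), which has a separating $r$-labelling. Define
$$y=\sqrt{\frac n{t\,s^2|G|}} .$$
We have $s^2|G|=\Theta(q^{12})$. Therefore $y=\Theta(x^7/q^6)=\Theta(\eta^{-7}q)$, with implied constants independent of $\eta$. Fix $\eta$ small enough that $y\ge2r$ for all large $x$. Now $q,p,s,y$ are all $\Theta(x)$.

By the Baker–Harman–Pintz theorem, there is a prime $m\in[y-y^{0.525},y]$. For large $x$ we have $m\ge r$. Take $M=\mathbb F_m$, and put $\rho=sm$ and $n_0=t\rho^2|G|$. Then
$$1\le\frac n{n_0}=\Big(\frac ym\Big)^2=1+O(x^{-0.475}).$$
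In particular $n\le 2n_0$, so Proposition 6(i) applies. We also have
$$t\rho\sqrt{|G|}=\sqrt{tn_0}\le\sqrt{tn},\qquad\frac{\rho}{\sqrt{|G|}}=O(x^{-3}).$$
Combining these estimates with (4), we obtain
$$D_k(n)\le\left[\Big(\frac n{n_0}+\frac1m\Big)\Big(1+\frac{17}q\Big)+\frac{2\rho}{\sqrt{|G|}}\right]\sqrt{tn}
=\big(1+O(x^{-0.475})\big)\sqrt{tn}.$$
Since $0.475/14>1/30$, we have $x^{-0.475}\le(t/n)^{1/30}\le(k/n)^{1/30}$. This completes the proof. $\square$

## 7. Proof of Theorem 2

We need a regular base graph in which all vertices lie in equally many triangles. Let $q$ be a large power of $2$. Define $B_0$ on $\mathbb F_q^2\setminus\{0\}$ by joining $z$ and $z'$ when $\det(z,z')=1$. In characteristic two this relation is symmetric, and it has no loops. This is a known antipodal cover of $K_{q+1}$, from a construction of Mathon; see [5].

The graph $B_0$ is $q$-regular. Two linearly independent vectors have exactly one common neighbour. Two distinct proportional vectors are non-adjacent and have no common neighbour. Hence every edge lies in exactly one triangle, and every vertex lies in $q/2$ triangles.

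By the Haviv–Levy theorem, there is a regular triangle-free graph $J$ of diameter two on $q-1$ vertices, with degree $O(\sqrt q)$. Form $B$ from $B_0$ by placing a copy of $J$ on each class of proportional vectors. Then $B$ has $q^2-1$ vertices and diameter two, and it is regular of degree $d=q+O(\sqrt q)$.

No new edge lies in a triangle. A third vertex in the same class would give a triangle in $J$. A third vertex in another class would be a common neighbour in $B_0$ of two proportional vectors. Thus $B$ satisfies all the hypotheses of Proposition 4, including those for regularity.

Put $r=9(d+80)$, and fix a prime $s\ge2r$. Let $M$ be the product of the fields $\mathbb F_{P^e}$ over the prime divisors $P$ of $t+1$. Choose $e$ large enough that each field has at least $r$ elements and $t+1$ divides $|M|$. Put $\rho=s|M|$.

For any prime $p\ge d+7$, Propositions 4 and 6(ii) give a regular $K_{t+2}$-saturated graph on
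$$n=t\rho^2(q^2-1)p^8$$
vertices. Its degree $D$ satisfies
$$\frac D{\sqrt{tn}}\le\frac{d+16}{\sqrt{q^2-1}}+\frac{\rho}{p^4\sqrt{q^2-1}} .$$
The number $\rho$ does not depend on $p$, so we may also require $p\ge\rho$. The right side then tends to $1$ as $q\to\infty$.

By Section 2, every regular $K_{t+2}$-saturated graph on $n\ge t+2$ vertices has degree at least $\sqrt{t(n-1)}$. A $D$-regular graph has $nD/2$ edges, so both assertions of Theorem 2 follow. $\square$

## References

[1] N. Alon, *Triangle-free graphs of diameter 2*, note, web.math.princeton.edu/~nalon/PDFS/remark1901.pdf. See also N. Alon, *Problems and results in Extremal Combinatorics V*.

[2] N. Alon, P. Erdős, R. Holzman and M. Krivelevich, On $k$-saturated graphs with restrictions on the degrees, *J. Graph Theory* 23 (1996), 1–20.

[3] R. C. Baker, G. Harman and J. Pintz, The difference between consecutive primes, II, *Proc. London Math. Soc.* 83 (2001), 532–562.

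[4] T. F. Bloom, *Erdős Problems*, www.erdosproblems.com.

[5] A. E. Brouwer, A. M. Cohen and A. Neumaier, *Distance-Regular Graphs*, Springer, 1989.

[6] P. Erdős, A. Rényi and V. T. Sós, On a problem of graph theory, *Studia Sci. Math. Hungar.* 1 (1966), 215–235.

[7] Z. Füredi and Á. Seress, Maximal triangle-free graphs with restrictions on the degrees, *J. Graph Theory* 18 (1994), 11–24.

[8] E. M. Gabidulin, A. A. Davydov and L. M. Tombak, Linear codes with covering radius 2 and other new covering codes, *IEEE Trans. Inform. Theory* 37 (1991), 219–224.

[9] D. Gerbner, B. Patkós, Zs. Tuza and M. Vizer, Saturation problems with regularity constraints, *Discrete Math.* 345 (2022), 112921.

[10] A. Hajnal, A theorem on $k$-saturated graphs, *Canad. J. Math.* 17 (1965), 720–724.

[11] D. Hanson and K. Seyffarth, $k$-saturated graphs of prescribed maximum degree, *Congr. Numer.* 42 (1984), 169–182.

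[12] I. Haviv and D. Levy, Symmetric complete sum-free sets in cyclic groups, *Israel J. Math.* 227 (2018), 931–956; arXiv:1703.04118.
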